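\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Lx}{\mathcal{L}_{\xi}}
\newcommand{\bn}{\bar{\nabla}}
\newcommand{\hn}{\widehat{\nabla}}

\begin{document}
\title{THE LOCAL STRUCTURE OF PARACONTACT $(\kappa,\mu)$-MANIFOLDS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the local structure of paracontact metric manifolds satisfying a $(\kappa,\mu)$-nullity condition, in every dimension and for all values of $\kappa$ and $\mu$. For $\kappa\neq-1$ they are locally homogeneous and are classified by $\kappa$, $\mu$ and a signature. They then carry compatible contact pseudo-metric $(\kappa',\mu')$-structures, and the definiteness assumption under which Riemannian ones are known to exist cannot be dropped. For $\kappa=-1$ we obtain a normal form in terms of a para-K\"ahler potential and two symmetric tensors. These satisfy a Codazzi system if $\mu\neq0$, and no differential equation if $\mu=0$. When $\mu\neq2$ the description is global: the metric is a nilpotent deformation of a canonical para-Sasakian metric. It follows that the nullity condition implies integrability, and survives $\mathcal D$-homothetic deformations, for every pair $(\kappa,\mu)$ except $(-1,0)$.
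\end{abstract}

\maketitle

\section{\textbf{Introduction}}

Blair, Koufogiorgos and Papantoniou \cite{BKP} singled out the contact metric manifolds $(M,\varphi,\xi,\eta,g)$ whose curvature satisfies
\begin{equation}\label{nullity}
R_{XY}\xi=\kappa(\eta(Y)X-\eta(X)Y)+\mu(\eta(Y)hX-\eta(X)hY)
\end{equation}
for two constants $\kappa$ and $\mu$, where $h=\frac12\Lx\varphi$. The non-Sasakian ones are well understood. Boeckx \cite{BO} showed that $\kappa$, $\mu$ and the dimension determine them locally, and Loiudice and Lotta \cite{LL1,LL2} described them by tangent hyperquadric bundles and homogeneous models.

Equation \eqref{nullity} also makes sense on a paracontact metric manifold, which is then called a \emph{paracontact $(\kappa,\mu)$-manifold}. This class arose in \cite{MOTE} and was studied systematically by Cappelletti Montano, K\"upeli Erken and Murathan \cite{CKM}. For $\kappa\neq-1$ they proved that the structure is integrable and that \eqref{nullity} determines the curvature. Under an additional definiteness assumption they constructed a contact metric $(\kappa',\mu')$-structure with the same contact form. They left open the classification problem and the case $\kappa=-1$, in which $h^2=0$ although $h$ need not vanish.

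For $\kappa=-1$, Mart\'in-Molina \cite{MM1,MM2} later found the pointwise normal form of $h$, together with examples of every rank and of non-constant rank. In dimension three, Calvaruso and A.~Perrone \cite{CP} gave non-homogeneous examples, and Dacko \cite{DA} obtained a local classification: by Lie groups if $\kappa\neq-1$, and by the brackets of an adapted frame if $\kappa=-1$. We know of no classification in higher dimensions. In this paper we treat all dimensions and all pairs $(\kappa,\mu)$, with no assumption on the signature or the rank of $h$.

In \S\ref{third} we rewrite \eqref{nullity} in terms of the bi-Legendrian connection, without assuming integrability. In \S\ref{generic} we show that, for $\kappa\neq-1$, there is exactly one local model for each $(\kappa,\mu)$ and each signature $(r,s)$ of the Pang invariant (Theorem \ref{class}). We then settle the role of definiteness in the duality of \cite{CKM}. There is always a two-parameter family of compatible contact pseudo-metric $(\kappa',\mu')$-structures (Theorem \ref{dual}). However, for every $\kappa\neq-1$, every $\mu$ and every indefinite signature, there is a manifold with no compatible Riemannian one (Theorem \ref{sharp}).

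The main results are in \S\ref{exceptional}, where $\kappa=-1$. If $\mu\neq2$, we prove that
\[
g_0=g-\frac{2}{2-\mu}\,g(h\cdot,\cdot)
\]
is a para-Sasakian metric, and we characterize the pairs $(g_0,h)$ that occur (Theorem \ref{global}). For $\mu=2$ there is a local counterpart (Theorem \ref{two}). Together they give a normal form for all paracontact $(-1,\mu)$-manifolds, valid also where the rank of $h$ jumps (Theorem \ref{normal}). The data are a function $K(x,y)$ and symmetric tensors $a(x)$, $b(y)$, with $x,y\in\R^n$.

Two consequences deserve mention. First, for $\kappa=-1$ and $h\neq0$ the nullity condition does not determine the curvature, whatever $\mu$ and the dimension. Second, integrability and invariance under $\D$-homothetic deformations, which are announced in \cite{CKM} without restriction, hold for every $(\kappa,\mu)\neq(-1,0)$ and can fail for $(-1,0)$.

One problem remains. If $\kappa=-1$, $\mu\neq0$ and $\dim M\geq5$, the data of the normal form are subject to an explicit Codazzi system. We give solutions depending on arbitrary functions, but we do not integrate this system in general. In all other cases no differential equation is left to solve.

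\section{Preliminaries}\label{prelim}

Manifolds are smooth and connected. Let $(M,\eta)$ be a contact manifold of dimension $2n+1$ with Reeb vector field $\xi$, and put $\omega=d\eta$ and $\D=\ker\eta$. Vectors in $\D$ are called \emph{horizontal}. Our conventions are $R_{VW}=[\nabla_V,\nabla_W]-\nabla_{[V,W]}$ and $\eta([V,W])=-2\omega(V,W)$ for horizontal $V,W$. Endomorphisms of $\D$ are extended by zero on $\xi$, and $I$ denotes the identity of $\D$. We omit the tildes used in \cite{CKM}.

A \emph{paracontact metric structure} $(\varphi,g)$ compatible with $\eta$ amounts to a splitting $\D=\D^+\oplus\D^-$ into Legendre distributions (cf.\ \cite{MON}), with
\[
\varphi=\pm I\ \text{ on }\D^\pm,\qquad g=\omega(\cdot,\varphi\cdot)+\eta\otimes\eta .
\]
Thus $\D^\pm$ are null, and $\omega(\cdot,X)=\pm g(\cdot,X)$ for $X\in\D^\pm$. We write $V^\pm$ for the components of $V$ in $\D^\pm$. The operator $h=\frac12\Lx\varphi$ is symmetric and anti-commutes with $\varphi$, and the Levi-Civita connection satisfies $\nabla\xi=-\varphi+\varphi h$ (\cite{Za}). The structure is \emph{integrable} if $\D^+$ and $\D^-$ are involutive. It is \emph{para-Sasakian} if and only if it is integrable and $h=0$ (\cite{MON}). An \emph{isomorphism} is a diffeomorphism preserving $\varphi,\xi,\eta,g$.

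We put
\[
h^\pm V=hV^\pm=\tfrac12(h\mp\varphi h)V,\qquad A^\pm=g(h^\pm\cdot,\cdot),
\]
and $N^\pm(X,Y,Z)=g([X,Y],Z)$ for $X,Y,Z\in\Gamma(\D^\pm)$. The tensor $N^\pm$ vanishes exactly when $\D^\pm$ is involutive, and its cyclic sum is zero because $d\omega=0$. In the integrable case $2A^\pm$ is the Pang invariant of $\D^\pm$.

The substitution
\begin{equation}\label{mirror}
(\varphi,\xi,\eta,g)\longmapsto(-\varphi,-\xi,-\eta,g)
\end{equation}
preserves $h$ and \eqref{nullity}, and interchanges $\D^+$ and $\D^-$. Statements involving $\pm$ will therefore be proved for the upper sign only.

The \emph{bi-Legendrian connection} $\bn$ (cf.\ \cite{MON}) is the unique connection which preserves $\xi$, $g$, $\D^+$, $\D^-$ and satisfies
\[
\bn_VX=[V,X]^\pm\qquad\text{for }X\in\Gamma(\D^\pm),\ V\in\Gamma(\D^\mp\oplus\R\xi).
\]
For $X,Y,Z\in\D^\pm$ we write
\[
\delta A^\pm(X,Y,Z)=(\bn_XA^\pm)(Y,Z)-(\bn_YA^\pm)(X,Z).
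\]

\begin{lemma}\label{LC}
For horizontal $V,W$ one has $\nabla_VW\equiv\bn_VW+S_VW$ modulo $\xi$. Here $S_VW=0$ if one of $V,W$ lies in $\D^+$ and the other in $\D^-$, while for $X,Y,Z\in\D^\pm$
\[
S_XY\in\D^\mp,\qquad g(S_XY,Z)=-N^\pm(Y,Z,X).
\]
Moreover, with $\tau(V,W)=[V^+,W^+]^-+[V^-,W^-]^+$,
\begin{equation}\label{brackets}
[V,W]=\bn_VW-\bn_WV+\tau(V,W)-2\omega(V,W)\xi,\qquad [\xi,V]=\bn_\xi V+h\varphi V .
\end{equation}
\end{lemma}

\begin{proof}
Let $X,Y,Z\in\Gamma(\D^+)$ and $W\in\Gamma(\D^-)$. The Koszul formula and the cyclic identity give $g(\nabla_XY,Z)=-N^+(Y,Z,X)$. The Koszul expression for $g(\nabla_WY,Z)$ is a multiple of $d\omega(W,Y,Z)$, so it vanishes. Hence $(\nabla_WY)^-=0$, and likewise $(\nabla_YW)^+=0$. As $\nabla$ is torsion free, $(\nabla_WY)^+=[W,Y]^+$ and $(\nabla_YW)^-=[Y,W]^-$. As $\nabla$ is metric, also $(\nabla_XY)^+=\bn_XY$. This proves the first assertion and the first formula in \eqref{brackets}. The second formula follows from $2hX=[\xi,X]-\varphi[\xi,X]=2[\xi,X]^-$.
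\end{proof}

Finally, a \emph{contact pseudo-metric structure} compatible with $\eta$ is an endomorphism $J$ of $\D$ such that $J^2=-I$ and $g_J=-\omega(\cdot,J\cdot)+\eta\otimes\eta$ is symmetric. It is a contact metric structure when $g_J$ is positive definite. The skew and symmetric parts of $g_J(\nabla^J_\cdot\xi,\cdot)$ are $\omega$ and $\frac12\Lx g_J$. Hence $\nabla^J\xi=-J-Jh_J$, where $h_J=\frac12\Lx J$. Condition \eqref{nullity} for such structures is studied in \cite{GF}.

\section{Preliminary results on paracontact $(\kappa,\mu)$-manifolds}\label{third}

From now on we use the abbreviation
\[
c=2-\mu .
\]

\begin{proposition}\label{criterion}
A paracontact metric manifold satisfies \eqref{nullity} if and only if
\begin{gather}
h^2=(1+\kappa)I,\qquad \bn_\xi h=c\,\varphi h,\label{N1}\\
(\bn_WA^\pm)(X,Z)+N^\pm(Z,hW,X)=0\qquad(X,Z\in\D^\pm,\ W\in\D^\mp),\label{N2}\\
\bn_\xi N^\pm=\mp2N^\pm .\label{N3}
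\end{gather}
\end{proposition}

\begin{proof}
Put $\Theta=\nabla\xi$ and $\beta=g(\Theta\cdot,\cdot)$. Using only $\nabla_\xi\xi=0$, we have
\begin{equation}\label{Rxi}
R_{V\xi}\xi=-(\Lx\Theta)V-\Theta^2V,\qquad
g(R_{VW}\xi,Z)=(\nabla_V\beta)(W,Z)-(\nabla_W\beta)(V,Z).
\end{equation}
By \eqref{brackets}, $\Lx B=\bn_\xi B+[h\varphi,B]$ for every endomorphism $B$ of $\D$. So $\Lx\Theta=\varphi\bn_\xi h-2h$. Since $\Theta^2=I-h^2$, for horizontal $V$ we get
\[
R_{V\xi}\xi=(h^2-I)V+(2h-\varphi\bn_\xi h)V .
\]
The first operator commutes with $\varphi$ and the second anti-commutes with it. Thus $R_{V\xi}\xi=\kappa V+\mu hV$ is equivalent to \eqref{N1}.

It remains to express the vanishing of $R_{VW}\xi$ for horizontal $V,W$. The tensor $\beta=\omega+A^--A^+$ vanishes when either argument is $\xi$. For $X,Y,Z\in\D^+$ and $W\in\D^-$, Lemma \ref{LC} gives
\begin{gather*}
(\nabla_X\beta)(Y,Z)=-(\bn_XA^+)(Y,Z)+2N^+(Y,Z,X),\\
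(\nabla_X\beta)(W,Z)=N^+(Z,hW,X),\qquad(\nabla_W\beta)(X,Z)=-(\bn_WA^+)(X,Z).
\end{gather*}
Hence $g(R_{XW}\xi,Z)$ is the left-hand side of \eqref{N2}, and
\[
g(R_{XY}\xi,Z)=-\delta A^+(X,Y,Z)-2N^+(X,Y,Z).
\]
By the first Bianchi identity, the components $g(R_{XY}\xi,W)$ vanish when \eqref{N2} holds.

To conclude, we show that on every paracontact metric manifold
\begin{equation}\label{bianchi}
\bn_\xi N^\pm=\pm\delta A^\pm .
\end{equation}
Choose $X,Y,Z$ to be $\bn_\xi$-parallel, so that $[\xi,X]=hX$, and similarly for $Y,Z$. Since $\Lx\omega=0$, \eqref{brackets} yields
\begin{align*}
\xi\,\omega([X,Y],Z)&=\omega([hX,Y],Z)+\omega([X,hY],Z)+\omega([X,Y],hZ)\\
&=-g(\bn_YhX,Z)+g(\bn_XhY,Z)-g(\bn_XY-\bn_YX,hZ),
\end{align*}
which is $\delta A^+(X,Y,Z)$.
\end{proof}

\begin{corollary}\label{intcrit}
An integrable paracontact metric manifold satisfies \eqref{nullity} if and only if \eqref{N1} holds and $\bn_WA^\pm=0$ for all $W\in\D^\mp$.
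\end{corollary}

The $\D_\alpha$-homothetic deformation, $\alpha>0$, replaces $\eta$ by $\alpha\eta$ and keeps $\D^\pm$.

\begin{corollary}\label{homothety}
Let $\alpha\neq1$. The $\D_\alpha$-homothetic deformation of a paracontact $(\kappa,\mu)$-manifold satisfies a nullity condition if and only if the manifold is integrable. In that case $1+\kappa$ is divided by $\alpha^2$ and $2-\mu$ by $\alpha$.
\end{corollary}

\begin{proof}
The deformation fixes $\bn$ and $A^\pm$, divides $\xi$ and $h$ by $\alpha$, and multiplies $N^\pm$ by $\alpha$. So \eqref{N1} holds with the stated constants and \eqref{N2} is unchanged. Condition \eqref{N3} for the new structure reads $\bn_\xi N^\pm=\mp2\alpha N^\pm$. In view of \eqref{N3}, this means $N^\pm=0$.
\end{proof}

\section{Paracontact $(\kappa,\mu)$-manifolds with $\kappa\neq-1$}\label{generic}

In this section $h$ is invertible on $\D$, so $A^+$ is non-degenerate on $\D^+$. We say that $M$ has \emph{type} $(r,s)$, $r+s=n$, if this form has $r$ positive and $s$ negative squares. The definite manifolds of \cite{CKM} are those with $rs=0$. We put
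\[
\Lambda=\tfrac c2\varphi+h\varphi,\qquad \Delta=\left(1-\tfrac\mu2\right)^2-1-\kappa,
\]
so that $\Lambda^2=\Delta I$.

\begin{lemma}\label{parallel}
Let $M$ be a paracontact $(\kappa,\mu)$-manifold with $\kappa\neq-1$. Then $M$ is integrable, and $\varphi,\xi,\eta,g,h$ are parallel for $\hn=\bn-\frac c2\eta\otimes\varphi$. For horizontal $V,W$ the torsion of $\hn$ is
\[
\widehat T(V,W)=2\omega(V,W)\xi,\qquad\widehat T(\xi,V)=-\Lambda V .
\]
\end{lemma}

\begin{proof}
Integrability is \cite[Corollary 3.3]{CKM}. By Corollary \ref{intcrit}, $\bn_Wh^+=0$ for $W\in\D^-$. As $h^-|_{\D^-}$ is $1+\kappa$ times the inverse of $h^+|_{\D^+}$, it follows that $\bn_Wh=0$. The same holds for $W\in\D^+$. Finally $\hn_\xi h=c\varphi h-\frac c2[\varphi,h]=0$, and the torsion is read from \eqref{brackets}.
\end{proof}

The next theorem is the analogue of the results of \cite{BO,LL2}. For $n=1$ it is due to Dacko \cite{DA}.

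\begin{theorem}\label{class}
Let $\kappa\neq-1$, $\mu\in\R$ and $r+s=n$. Every paracontact $(\kappa,\mu)$-manifold of type $(r,s)$ is locally isomorphic to one and the same invariant structure on $G/SO_0(r,s)$, where
\[
G=\begin{cases}
SO_0(r+2,s)&\text{if }\Delta<0,\\
SO_0(r+1,s)\ltimes\R^{n+1}&\text{if }\Delta=0,\\
SO_0(r+1,s+1)&\text{if }\Delta>0.
\end{cases}
\]
All quadruples $(\kappa,\mu,r,s)$ occur, and different quadruples give structures which are not locally isomorphic.
\end{theorem}

\begin{proof}
The last assertion is clear, since $h\neq0$. We first prove uniqueness. Let $\mathfrak k$ be the Lie algebra of endomorphisms of $T_pM$ annihilating $\varphi,\xi,\eta,g,h$. It acts faithfully on each of $\D^\pm$, by $A^\pm$-skew maps.

We claim that a $\mathfrak k$-valued $2$-form $P$ vanishes if the cyclic sum of $P(V,W)Z$ does. Let $X,X',X''\in\D^+$ and $Y\in\D^-$. The two components of the cyclic sum over $X,X',Y$ give
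\[
P(X,X')Y=0,\qquad P(X,Y)X'=P(X',Y)X .
\]
So $A^+(P(X,Y)X',X'')$ is symmetric in $X,X'$ and skew in $X',X''$, hence zero. Thus $P$ vanishes on $\D^+\times\D$, and likewise on $\D^-\times\D$. The cyclic sum over $\xi,X,Y$ gives $P(\xi,X)Y=P(\xi,Y)X$. The two sides lie in $\D^-$ and $\D^+$ respectively, so both vanish. This proves the claim.

The curvature $\widehat R$ of $\hn$ takes values in $\mathfrak k$. Since $\hn\widehat T=0$, the cyclic sum of $\widehat R_{VW}Z$ equals that of $\widehat T(\widehat T(V,W),Z)$, which is parallel. Applying the claim to $\hn_V\widehat R$ we obtain $\hn\widehat R=0$.

Now let $M'$ have the same $\kappa,\mu,r,s$, and let $p'\in M'$. Extend an isometry $\ell$ from $(\D_p^+,A^+)$ to $(\D'^+_{p'},A'^+)$ by $\ell(hX)=h'\ell X$ and $\ell\xi=\xi'$. Then $\ell$ preserves $\varphi,\xi,\eta,g,h$, hence $\widehat T$. By the claim it also preserves $\widehat R$. For connections with parallel torsion and curvature, a linear isomorphism of tangent spaces preserving these two tensors is the differential of a local affine isomorphism \cite[Chapter VI, Theorem 7.4]{KN}. This map preserves the parallel tensors $\varphi,\xi,\eta,g$.

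For existence, let $E=\R^{r,s}$. Let $\Pi$ be a plane orthogonal to $E$, with basis $v_+,v_-$ and
\[
\langle v_+,v_+\rangle=2,\qquad\langle v_+,v_-\rangle=-c,\qquad\langle v_-,v_-\rangle=2(1+\kappa).
\]
The Gram determinant is $-4\Delta$. Let $w\wedge w'$ act on $E\oplus\Pi$ by $z\mapsto\langle w',z\rangle w-\langle w,z\rangle w'$. This identifies $\bigwedge^2(E\oplus\Pi)$ with the Lie algebra of the group $G$ in the statement, and $\bigwedge^2E$ with that of $H=SO_0(E)$. For $e\in E$ put
\[
X_e=e\wedge v_+,\qquad Y_e=e\wedge v_-,\qquad\xi=-\tfrac12v_+\wedge v_- .
\]
These elements span an $H$-invariant complement $\mathfrak m$ of $\bigwedge^2E$. Modulo $\bigwedge^2E$ we have $[X_e,X_f]\equiv[Y_e,Y_f]\equiv0$ and $[X_e,Y_f]\equiv2\langle e,f\rangle\xi$. Moreover
\[
[\xi,X_e]=\tfrac c2X_e+Y_e,\qquad[\xi,Y_e]=-(1+\kappa)X_e-\tfrac c2Y_e .
\]
Define invariant tensors on $G/H$ by $\varphi X_e=X_e$, $\varphi Y_e=-Y_e$, $g(X_e,Y_f)=\langle e,f\rangle$ and $g(\xi,\xi)=1$, the other products being zero, and by $\eta=g(\cdot,\xi)$.

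The canonical connection $\nabla^{\rm can}$ of $G/H$ makes invariant tensors parallel and has torsion $-[\cdot,\cdot]_{\mathfrak m}$ \cite[Chapter X]{KN}. The brackets above therefore show that the structure is paracontact metric and integrable, with
\[
hX_e=Y_e,\qquad hY_e=(1+\kappa)X_e,\qquad\bn=\nabla^{\rm can}+\tfrac c2\eta\otimes\varphi .
\]
By Corollary \ref{intcrit} it is a $(\kappa,\mu)$-structure, and its type is $(r,s)$.
\end{proof}

\begin{corollary}
For $\kappa\neq-1$, the type, the sign of $1+\kappa$ and the number $(1-\frac\mu2)/\sqrt{|1+\kappa|}$ form a complete set of local invariants up to $\D$-homothetic deformations.
\end{corollary}

\begin{proof}
Combine Theorem \ref{class} with Corollary \ref{homothety}.
\end{proof}

We turn to the duality with contact geometry. Let $\mathfrak s$ be the real span of $\varphi$, $h$, $\varphi h$, the tensors underlying the almost bi-paracontact structure of \cite{CKM}. Identify $\D$ with $\D^+\otimes\R^2$ by $(X,X')\mapsto X+hX'$. Then $\omega=-A^+\otimes\det$, and $\mathfrak s$ is $\mathfrak{sl}(2,\R)$ acting on the second factor. The elements of $\mathfrak s$ with $J^2=-I$ form a two-sheeted hyperboloid.

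\begin{theorem}\label{dual}
Let $M$ be a paracontact $(\kappa,\mu)$-manifold of type $(r,s)$ with $\kappa\neq-1$. Let $J\in\mathfrak s$ satisfy $J^2=-I$, and define $\sigma\in\R$ by $\Lambda J+J\Lambda=-2\sigma I$. Then $J$ is a contact pseudo-metric structure satisfying \eqref{nullity} with the constants
\[
\kappa'=1-\sigma^2-\Delta,\qquad\mu'=2-2\sigma .
\]
The signature of $g_J$ is $(2r+1,2s)$ on one sheet and $(2s+1,2r)$ on the other.
\end{theorem}

\begin{proof}
On $\D$ we have $g_J=A^+\otimes\det(\cdot,J\cdot)$. The second factor is symmetric and definite, and changes sign with $J$. This gives the signature.

By Lemma \ref{parallel}, every $B\in\mathfrak s$ is $\hn$-parallel and satisfies $\Lx B=[\Lambda,B]$. Write $\Lambda=\sigma J+\Lambda'$. Then $\Lambda'$ anti-commutes with $J$ and $\Lambda'^2=(\Delta+\sigma^2)I$. Hence $h_J=\Lambda'J$ and $\Theta=\nabla^J\xi=-J-\Lambda'$. It follows that
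\[
\Lx\Theta=(2\sigma-2)h_J,\qquad\Theta^2=(\Delta+\sigma^2-1)I .
\]
By \eqref{Rxi}, $R^J_{V\xi}\xi=\kappa'V+\mu'h_JV$ for horizontal $V$.

Next, $\hn g_J=0$ and $\widehat T(\D,\D)\subset\R\xi$. So the Koszul formula gives $\nabla^J_VW\equiv\hn_VW$ modulo $\xi$ for horizontal $V,W$. The tensor $g_J(\Theta\cdot,\cdot)$ is $\hn$-parallel and vanishes on $\xi$. Thus \eqref{Rxi} gives $R^J_{VW}\xi=0$.
\end{proof}

\begin{remark}
The contact metric structures of \cite[Theorems 4.5, 4.7 and 5.6]{CKM} all belong to $\mathfrak s$. In particular, the family in the first of those theorems satisfies a nullity condition without the hypothesis $\mu=2$ made there.
\end{remark}

The metrics $g_J$ can be Riemannian only if $rs=0$. We now show that no other construction can do better.

\begin{theorem}\label{sharp}
Let $\kappa\neq-1$, $\mu\in\R$ and $r,s\geq1$. There is a paracontact $(\kappa,\mu)$-manifold of type $(r,s)$ whose contact form is compatible with no contact metric $(\kappa',\mu')$-structure, Sasakian or not.
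\end{theorem}

\begin{proof}
We first find an obstruction. Let $J$ be a contact metric $(\kappa',\mu')$-structure. By \cite{BKP},
\[
\nabla^J_\xi J=0,\qquad\nabla^J_\xi h_J=\mu'h_JJ,\qquad h_J^2=(1-\kappa')I .
\]
So the metric derivative $\nabla'_\xi=\nabla^J_\xi+\frac{\mu'}2J$ annihilates $J$ and $h_J$. For horizontal $V$ we have $[\xi,V]=\nabla'_\xi V+BV$, where $B=(1-\frac{\mu'}2)J+Jh_J$. This operator is trace-free, and $B^2=\Delta'I$ with $\Delta'=1-\kappa'-(1-\frac{\mu'}2)^2$. The linearized return map of a closed Reeb orbit of period $1$ is therefore $Oe^{-B}$, with $O$ orthogonal and commuting with $B$. Its spectral radius is $\exp|\mathrm{Re}\sqrt{\Delta'}|$, which does not depend on the orbit. It thus suffices to construct a manifold with two closed orbits of period $1$ and different spectral radii.

Take $G/H$ as in Theorem \ref{class}, and let $\mathfrak m_0$ be the span of the $X_e$ and $Y_e$. Since $\xi$ commutes with $H$, the Reeb flow is right multiplication by $\exp t\xi$. Define
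\[
\Phi:\mathfrak m_0\times\R\to G/H,\qquad\Phi(Z,t)=\exp Z\,\exp(t\xi)H .
\]
Whether $\Phi$ is a local diffeomorphism at $(Z,t)$ does not depend on $t$. Let $\Omega$ be the component of $0$ in the open set of those $Z$ for which it is. Pull the structure back to $\Omega\times\R$, where $\xi=\partial_t$.

For $q\in H$ and $\gamma=q\exp\xi$ we have $\Phi(\mathrm{Ad}_\gamma Z,t+1)=\gamma\,\Phi(Z,t)$. Hence $(Z,t)\mapsto(\mathrm{Ad}_\gamma Z,t+1)$ is an automorphism of $\Omega\times\R$. The quotient $M_q$ has a closed orbit $Z=0$ of period $1$, with return map
\[
\mathrm{Ad}_\gamma^{-1}=q^{-1}\otimes e^{-\Lambda}.
\]
As $r,s\geq1$, we can choose $q$ with an eigenvalue of modulus less than $1$. Then the orbits in $M_q$ and in $M_{\rm id}$ have different spectral radii.

It remains to join the two manifolds. By Theorem \ref{class} they contain isomorphic copies of a small closed cylinder $\mathbb B\times[-2,2]$ avoiding these orbits, where $\mathbb B$ is a closed $2n$-ball. Remove $\partial\mathbb B\times[-2,2]$ from both. Remove also $\mathbb B\times[1,2]$ from $M_q$ and $\mathbb B\times[-2,-1]$ from $M_{\rm id}$. Then identify the two copies of $C=\operatorname{int}\mathbb B\times(-1,1)$. The result is connected. It is Hausdorff, because a sequence leaving every compact subset of $C$ cannot converge in both pieces.
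\end{proof}

\section{Paracontact $(\kappa,\mu)$-manifolds with $\kappa=-1$}\label{exceptional}

Now $h^2=0$, and we use $h$ to deform the structure into one which is invariant under the Reeb flow. A flow-invariant Sasakian or para-Sasakian structure was attached to contact metric $(\kappa,\mu)$-spaces in \cite{CCM}. The deformation below also resembles the addition of a symmetric tensor to a Riemannian extension (cf.\ \cite{CGGV}).

Let $(\varphi_0,g_0)$ be a paracontact metric structure compatible with $\eta$ such that $\Lx\varphi_0=0$. Its objects carry the index $0$, and $\nabla^0$ denotes its bi-Legendrian connection. Let $A^\pm$ be symmetric $2$-tensors vanishing on $\D_0^\mp\oplus\R\xi$. Define $h^\pm$ by $g_0(h^\pm\cdot,\cdot)=A^\pm$, and put $h=h^++h^-$. We call $(\varphi_0,A^+,A^-)$ an \emph{admissible triple} if
\begin{equation}\label{adm}
h^2=0,\qquad\Lx A^\pm=\mp cA^\pm .
\end{equation}
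Differentiating $g_0(hW,hZ)=0$, we find for $Z\in\D_0^+$, $W\in\D_0^-$ and every $V$
\begin{equation}\label{star}
(\nabla^0_VA^+)(hW,Z)=-(\nabla^0_VA^-)(W,hZ).
\end{equation}
Fix functions $f_\pm$ with $\xi f_\pm\mp cf_\pm=1$. Put $F=f_+h^+-f_-h^-$, $U=I+F$ and
\begin{equation}\label{shear}
\varphi=\varphi_0+2f_+h^++2f_-h^-,\qquad g=g_0-2f_+A^++2f_-A^- .
\end{equation}
Under \eqref{mirror}, the pair $(f_+,f_-)$ becomes $(-f_-,-f_+)$.

\begin{lemma}\label{compare}
Formula \eqref{shear} is a bijection from admissible triples onto paracontact metric structures satisfying \eqref{N1} with $\kappa=-1$. One has $\D^\pm=U\D_0^\pm$, and $h$, $A^\pm$ are the tensors attached to $(\varphi,g)$ in \S\ref{prelim}. For $X,Y,Z\in\Gamma(\D_0^+)$,
\begin{align}
N^+(UX,UY,UZ)={}&N_0^+(X,Y,Z)-N_0^-(FX,FY,FZ)\label{Ncomp}\\
&+(\nabla^0_{UX}(f_+A^+))(Y,Z)-(\nabla^0_{UY}(f_+A^+))(X,Z),\notag
\end{align}
and $\bn_\xi UX=0$ whenever $[\xi,X]=0$. If $\varphi_0$ is para-Sasakian and $W\in\D_0^-$, then
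\begin{align}
(\bn_{UW}A^+)(UX,UZ)={}&(\nabla^0_{UW}A^+)(X,Z)-(\nabla^0_{UX}A^+)(FW,Z)\label{Acomp}\\
&-(\nabla^0_{UZ}A^+)(FW,X).\notag
\end{align}
\end{lemma}

\begin{proof}
The operator $F$ is $g_0$-symmetric, anti-commutes with $\varphi_0$, and satisfies $F^2=Fh=hF=0$. Hence $U$ preserves $\omega$, and $U\varphi_0U^{-1}=\varphi_0+2F\varphi_0=\varphi$ is a paracontact metric structure with metric $g$.

As $A^\pm=\mp\omega(\cdot,h^\pm\cdot)$, the second condition in \eqref{adm} means $\Lx h^\pm=\mp ch^\pm$. Thus $\Lx\varphi=2h$. Moreover $\varphi h=\varphi_0h$ and $g(h\cdot,\cdot)=g_0(h\cdot,\cdot)$, so $h^\pm$ and $A^\pm$ have their previous meaning. Finally $\bn_\xi h=\Lx h=c\varphi h$, which gives \eqref{N1}.

Conversely, \eqref{N1} with $\kappa=-1$ gives $\Lx h=c\varphi h$ and $\Lx(\varphi h)=ch$, whence $\Lx h^\pm=\mp ch^\pm$. The same construction, applied to $\varphi$ with $-F$ in place of $F$, yields the unique admissible triple producing $\varphi$.

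By \eqref{brackets} for $\varphi_0$, the horizontal part of $[UX,UY]$ is
\[
U(\nabla^0_{UX}Y-\nabla^0_{UY}X)+(\nabla^0_{UX}F)Y-(\nabla^0_{UY}F)X+\tau_0(X,Y)+\tau_0(FX,FY).
\]
Applying $\omega(\cdot,UZ)$ gives \eqref{Ncomp}. If $[\xi,X]=0$, then $[\xi,UX]=hX\in\D^-$, so $\bn_\xi UX=0$.

Lastly, $A^+$ vanishes on $\xi$, on $\D^-$, on $\D_0^-$ and on the image of $F$. Therefore $A^+(UX,UZ)=A^+(X,Z)$ and, when $\tau_0=0$,
\begin{align*}
A^+(\bn_{UW}UX,UZ)&=A^+([UW,UX],Z)\\
&=A^+(\nabla^0_{UW}X,Z)-A^+(\nabla^0_{UX}(FW),Z)\\
&=A^+(\nabla^0_{UW}X,Z)+(\nabla^0_{UX}A^+)(FW,Z).
\end{align*}
This proves \eqref{Acomp}.
\end{proof}

The following condition will appear for all $\mu$:
\begin{equation}\label{hol}
\nabla^0_WA^\pm=0\qquad\text{for all }W\in\D_0^\mp .
\end{equation}

\begin{theorem}\label{global}
Let $(M,\eta)$ be a contact manifold and let $\mu\neq2$. The formula
\[
g=g_0+\frac2{2-\mu}(A^++A^-)
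\]
gives a bijection between the paracontact $(-1,\mu)$-structures compatible with $\eta$ and the admissible triples such that
\begin{enumerate}
\item[(i)] $(\varphi_0,g_0)$ is para-Sasakian;
\item[(ii)] \eqref{hol} holds;
\item[(iii)] if $\mu\neq0$, then $\delta^0A^+=0$ and $\delta^0A^-=0$.
\end{enumerate}
The structure is integrable if and only if $\delta^0A^+=0$ and $\delta^0A^-=0$.
\end{theorem}

\begin{proof}
Take $f_\pm=\mp1/c$, so that $F=-h/c$. By Proposition \ref{criterion} and Lemma \ref{compare}, we have to show that \eqref{N2} and \eqref{N3} together are equivalent to (i)--(iii).

\emph{Step 1: \eqref{N3} implies (i).} In \eqref{Ncomp}, choose local sections $X,Y,Z$ commuting with $\xi$, and restrict to a Reeb orbit with parameter $t$. By \eqref{N3} the left-hand side is a multiple of $e^{-2t}$. The flow preserves $\nabla^0$ and $N_0^\pm$, and multiplies $h^+$ and $A^+$ by $e^{-ct}$. So the right-hand side is the constant $N_0^+(X,Y,Z)$ plus a linear combination of $e^{-ct}$, $e^{-2ct}$ and $e^{-3ct}$. Since $c\neq0$, the constant vanishes. Hence $N_0^\pm=0$.

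\emph{Step 2: given (i), \eqref{N2} is equivalent to (ii).} Let $X,Z\in\D_0^+$ and $W\in\D_0^-$. We have $hUW=UhW=hW$, so \eqref{Ncomp} gives
\[
N^+(UZ,hUW,UX)=(\nabla^0_{UZ}A^+)(FW,X)-(\nabla^0_{FW}A^+)(Z,X).
\]
Adding \eqref{Acomp}, we see that \eqref{N2} consists of
\begin{equation}\label{E}
(\nabla^0_WA^+)(X,Z)=(\nabla^0_{UX}A^+)(FW,Z)
\end{equation}
and its image under \eqref{mirror}. If \eqref{hol} holds, both sides of \eqref{E} vanish, by \eqref{star}.

Conversely, assume \eqref{E} and its image. Taking $W$ in the range of $F$ shows that $\nabla^0_{FX}A^+=0$. Likewise $\nabla^0_{FW}A^-=0$. Using \eqref{star}, the two equations become
\[
(\nabla^0_WA^+)(X,Z)=-(\nabla^0_XA^-)(W,FZ),\qquad
(\nabla^0_XA^-)(W,W')=-(\nabla^0_WA^+)(X,FW'),
\]
where $W'\in\D_0^-$. Put $W'=FZ$ in the second. Since $F^2=0$, the right-hand side of the first vanishes. This is \eqref{hol}.

\emph{Step 3.} Given (i) and (ii), formula \eqref{Ncomp} reduces to
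\[
N^+(UX,UY,UZ)=-\tfrac1c\,\delta^0A^+(X,Y,Z),
\]
which proves the last assertion. For $X,Y,Z$ commuting with $\xi$, this function is a multiple of $e^{-ct}$ on each orbit. So \eqref{N3} is equivalent to $(c-2)\delta^0A^\pm=0$, which is (iii).
\end{proof}

For $\mu=2$ the functions $f_\pm$ cannot be constant, and the para-Sasakian structure is only local.

\begin{theorem}\label{two}
Every paracontact $(-1,2)$-manifold is integrable. A paracontact metric structure is a $(-1,2)$-structure if and only if, near each point, it is given by \eqref{shear} with $c=0$, where $\varphi_0$ is para-Sasakian, $f_\pm$ is constant along $\D_0^\pm$, \eqref{hol} holds, and
\begin{equation}\label{twisted}
\delta^0A^\pm(X,Y,Z)=\pm\bigl(df_\pm(hY)A^\pm(X,Z)-df_\pm(hX)A^\pm(Y,Z)\bigr)
\end{equation}
for all $X,Y,Z\in\D_0^\pm$.
\end{theorem}

\begin{proof}
Let $(\varphi,g)$ be a $(-1,2)$-structure. Apply Lemma \ref{compare} with $f_\pm=t$, a local function such that $\xi t=1$. For $X,Y,Z$ commuting with $\xi$, the right-hand side of \eqref{Ncomp} is a polynomial in $t$ on each orbit. By \eqref{N3} the left-hand side is a multiple of $e^{-2t}$. So both vanish, and the structure is integrable.

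Through a given point we can therefore choose hypersurfaces $\Sigma_\pm$ which are transversal to $\xi$ and are unions of leaves of $\D^\pm$. We work in a neighbourhood made of Reeb segments meeting both. Apply Lemma \ref{compare} again, now with $f_\pm$ the flow time from $\Sigma_\pm$. On $\Sigma_+$ the operator $F$ vanishes on $\D^+$, so $\D_0^+=\D^+$ there. Since $\D_0^+$ is flow-invariant, it is involutive and tangent to all level sets of $f_+$. The same holds for $\D_0^-$ and $f_-$. Thus $\varphi_0$ is para-Sasakian.

By Corollary \ref{intcrit}, the left-hand side of \eqref{Acomp} vanishes. On $\Sigma_-$ we have $FW=0$, so $\nabla^0_WA^+=0$ there. By flow-invariance this holds everywhere, which is \eqref{hol}. Consequently
\[
\nabla^0_{UX}(f_+A^+)=f_+\bigl(\nabla^0_XA^++df_+(hX)A^+\bigr).
\]
By \eqref{Ncomp}, $N^+(UX,UY,UZ)$ is then $f_+$ times the difference of the two sides of \eqref{twisted}. Hence \eqref{twisted} holds.

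Conversely, under the stated conditions the last computation gives $N^\pm=0$. By \eqref{hol} and \eqref{star}, $(\nabla^0_VA^+)(hW,Z)=0$ for all horizontal $V$. Taking $X=hW$ in \eqref{twisted}, we deduce $\nabla^0_{hW}A^+=0$. So the right-hand side of \eqref{Acomp} vanishes, and Corollary \ref{intcrit} applies.
\end{proof}

We now pass to coordinates $(x,y,u)\in\R^n\times\R^n\times\R$, with summation over repeated indices. For a function $K(x,y)$, the subscripts $i$ and $\bar j$ denote derivatives with respect to $x^i$ and $y^j$. Assume that $(K_{i\bar j})$ is invertible, so that $K$ is a para-K\"ahler potential, and let $K^{l\bar m}K_{j\bar m}=\delta^l_j$. Given symmetric tensors $a=a_{ij}(x)dx^idx^j$ and $b=b_{ij}(y)dy^idy^j$, put
\begin{equation}\label{form}
\begin{gathered}
v=u+2K,\qquad\eta=du+2K_i\,dx^i,\qquad\xi=\partial_u,\\
g=\eta\otimes\eta+2K_{i\bar j}\,dx^idy^j+
\begin{cases}\frac2c\left(e^{-cu}a+e^{cv}b\right)&\text{if }\mu\neq2,\\[2pt]
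-2v\,a+2u\,b&\text{if }\mu=2,\end{cases}
\end{gathered}
\end{equation}
and define $\varphi$ by $d\eta=g(\cdot,\varphi\cdot)$. Finally, let
\[
(\theta_k,\bar\theta_k)=\begin{cases}(cK_k,\ cK_{\bar k})&\text{if }\mu\neq2,\\
(a_{kl}K^{l\bar m}K_{\bar m},\ b_{kl}K^{m\bar l}K_m)&\text{if }\mu=2.\end{cases}
\]

\begin{theorem}\label{normal}
The paracontact $(-1,\mu)$-structures are, locally, exactly the structures \eqref{form} for which $a_{ij}K^{j\bar l}b_{lm}=0$ and, if $\mu\neq0$, the two expressions
\begin{equation}\label{codazzi}
\frac{\partial a_{ij}}{\partial x^k}-K^{l\bar m}K_{jk\bar m}\,a_{il}+2\theta_ka_{ij},\qquad
\frac{\partial b_{ij}}{\partial y^k}-K^{m\bar l}K_{m\bar j\bar k}\,b_{il}+2\bar\theta_kb_{ij}
\end{equation}
are symmetric in $i$ and $k$. For $\mu=0$ this symmetry is equivalent to integrability. The structure is para-Sasakian if and only if $a=b=0$.
\end{theorem}

\begin{proof}
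We recall the standard description of a para-Sasakian structure $\varphi_0$ by a potential. Choose independent first integrals $x^i$ of $\D_0^-\oplus\R\xi$ and $y^j$ of $\D_0^+\oplus\R\xi$. Choose $u$ constant along $\D_0^-$ and $v$ constant along $\D_0^+$, with $\xi u=\xi v=1$. When $\mu=2$ we take $u=f_-$ and $v=f_+$.

Then $(x,y,u)$ are coordinates and $v-u=2K(x,y)$. The form $\eta-du$ is a combination of the $dx^i$, and $\eta-dv$ is a combination of the $dy^j$. Their difference is $2dK$, so $\eta=du+2K_idx^i$. The distributions $\D_0^+$ and $\D_0^-$ are spanned by
\[
X_i=\partial_{x^i}-2K_i\partial_u\quad\text{and}\quad Y_j=\partial_{y^j},
\]
with $[X_i,Y_j]=2K_{i\bar j}\xi$ and $g_0(X_i,Y_j)=K_{i\bar j}$. Conversely, every $K$ with $(K_{i\bar j})$ invertible defines a para-Sasakian structure in this way.

The only non-zero covariant derivatives of the frame are
\[
\nabla^0_{X_k}X_j=K^{l\bar m}K_{jk\bar m}X_l,\qquad\nabla^0_{Y_k}Y_j=K^{m\bar l}K_{m\bar j\bar k}Y_l .
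\]
Thus \eqref{hol} says that $A^+(X_i,X_j)$ is a function of $(x,u)$ and $A^-(Y_i,Y_j)$ a function of $(y,v)$. Then \eqref{adm} says that $A^+=e^{-cu}a$, $A^-=e^{cv}b$ and $a_{ij}K^{j\bar l}b_{lm}=0$. So \eqref{shear} becomes \eqref{form}.

We have $X_ku=-2K_k$ and $Y_kv=2K_{\bar k}$. Hence, for $\mu\neq2$, the equations $\delta^0A^\pm=0$ express the symmetry of \eqref{codazzi}. For $\mu=2$ we have $hX_k=a_{kl}K^{l\bar m}Y_m$ and $hY_k=b_{kl}K^{m\bar l}X_m$, and the same is true of \eqref{twisted}. Now apply Theorems \ref{global} and \ref{two}.
\end{proof}

\begin{corollary}
In dimension three, up to \eqref{mirror}, the paracontact $(-1,\mu)$-structures are locally the structures \eqref{form} with $b=0$, where the functions $a(x)$ and $K(x,y)$ are arbitrary, subject to $K_{xy}\neq0$.
\end{corollary}

\begin{proof}
For $n=1$ the symmetry condition is empty. On a product neighbourhood, $a(x)b(y)=0$ forces one factor to vanish identically.
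\end{proof}

\begin{corollary}\label{integrable}
If $(\kappa,\mu)\neq(-1,0)$, every paracontact $(\kappa,\mu)$-manifold is integrable, and its $\D$-homothetic deformations satisfy a nullity condition. For $(\kappa,\mu)=(-1,0)$ both assertions fail in every odd dimension at least five.
\end{corollary}

\begin{proof}
The first part follows from Lemma \ref{parallel}, Theorems \ref{global} and \ref{two}, and Corollary \ref{homothety}. For the second, take $\mu=0$, $K=x^iy^i$, $a=(dx^1)^2$ and $b=0$, that is,
\[
g=(du+2y^idx^i)^2+2\,dx^idy^i+e^{-2u}(dx^1)^2 .
\]
The first expression in \eqref{codazzi} is $4y^ka_{ij}$, which is not symmetric in $i,k$ when $n\geq2$.
\end{proof}

\begin{remark}
The invariance stated in \cite[Proposition 3.6]{CKM}, and used in \cite{MM1,MM2} to pass from $\mu=0$ to other values, thus needs integrability as a hypothesis when $(\kappa,\mu)=(-1,0)$. Non-integrable structures are already implicit in \cite[Example 2.3]{MM2}. There $X_1,Y_2\in\D^+$, while $[X_1,Y_2]=X_1+Y_1\notin\D^+$.
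\end{remark}

We end with two families of solutions of \eqref{codazzi}, available for all $n$ and $\mu$. In both, $b=0$ and
\begin{equation}\label{Keps}
K=\begin{cases}-\frac1{2c}\log\bigl(1+x^iy^i+\varepsilon(x^1y^1)^2\bigr)&\text{if }\mu\neq2,\\[2pt]
x^iy^i+\varepsilon(x^1y^1)^2&\text{if }\mu=2,\end{cases}
\end{equation}
near the origin. If $\varepsilon=0$ or $k\neq1$, then $K_{jk}=2cK_jK_k$ for all $j$. Differentiating in $y$ gives, for such $k$,
\begin{equation}\label{Gamma}
K^{l\bar m}K_{jk\bar m}=2c\,(\delta^l_kK_j+\delta^l_jK_k).
\end{equation}

\begin{example}
Let $\varepsilon=0$. If $\mu\neq2$, the first expression in \eqref{codazzi} is $\partial_ka_{ij}-2cK_ja_{ik}$. So the local solutions are exactly the Hessians $a_{ij}=\psi_{ij}$ of functions $\psi(x)$. If $\mu=2$, the expression is $\partial_ka_{ij}+2a_{kl}x^la_{ij}$. It is symmetric for
\[
a_{ij}=\frac{\psi_{ij}}{2(x^l\psi_l-\psi)},
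\]
wherever the denominator is non-zero. Thus, for every $\mu$, we obtain integrable $(-1,\mu)$-structures depending on an arbitrary function of $n$ variables, with $A^+$ of any rank and signature.
\end{example}

\begin{example}
Let $\varepsilon$ be arbitrary and $a=(dx^1)^2$. The first expression in \eqref{codazzi} vanishes for $i\neq1$. By \eqref{Gamma} it also vanishes for $i=1$ and $k\neq1$. So we obtain integrable $(-1,\mu)$-structures with $h$ of rank one.

At the origin the tensors $\varphi,\xi,\eta,g,h$ do not depend on $\varepsilon$. Up to terms of order three, the metric differs from that with $\varepsilon=0$ by a non-zero constant times $\varepsilon x^1y^1dx^1dy^1$. Hence, up to symmetries, the only curvature component which changes at the origin is the one in the $(x^1,y^1)$-plane, and it changes by a non-zero multiple of $\varepsilon$. The inverse metric is non-degenerate on the span of $dx^1$ and $dy^1$. So the scalar curvature at the origin takes every real value as $\varepsilon$ varies.

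Therefore, for no $n$ and no $\mu$ can the curvature formula of \cite{CKM}, or any other pointwise formula in $\varphi,\xi,\eta,g,h$, extend to the non-para-Sasakian case $\kappa=-1$. For $n=1$ compare \cite{CP,DA}.
\end{example}

\begin{thebibliography}{99}

\bibitem{BKP} D. E. Blair, T. Koufogiorgos, B. J. Papantoniou, \emph{Contact metric manifolds satisfying a nullity condition}, Israel J. Math. \textbf{91} (1995), 189--214.

\bibitem{BO} E. Boeckx, \emph{A full classification of contact metric $(k,\mu)$-spaces}, Illinois J. Math. \textbf{44} (2000), 212--219.

\bibitem{CP} G. Calvaruso, A. Perrone, \emph{Ricci solitons in three-dimensional paracontact geometry}, arXiv:1407.3458.

\bibitem{CGGV} E. Calvi\~no-Louzao, E. Garc\'ia-R\'io, P. Gilkey, R. V\'azquez-Lorenzo, \emph{The geometry of modified Riemannian extensions}, arXiv:0901.1633.

\bibitem{MON} B. Cappelletti Montano, \emph{Bi-Legendrian manifolds and paracontact geometry}, arXiv:0708.1999.

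\bibitem{CCM} B. Cappelletti Montano, A. Carriazo, V. Mart\'in-Molina, \emph{Sasaki-Einstein and paraSasaki-Einstein metrics from $(\kappa,\mu)$-structures}, arXiv:1109.6248.

\bibitem{MOTE} B. Cappelletti Montano, L. Di Terlizzi, \emph{Geometric structures associated with a contact metric $(\kappa,\mu)$-space}, arXiv:1003.1416.

\bibitem{CKM} B. Cappelletti Montano, I. K\"upeli Erken, C. Murathan, \emph{Nullity conditions in paracontact geometry}, Differential Geom. Appl. \textbf{30} (2012), 665--693; arXiv:1209.0653.

\bibitem{DA} P. Dacko, \emph{Classification results for three-dimensional (para)contact metric and almost (para)cosymplectic $(\kappa,\mu)$-spaces}, arXiv:2009.00372.

\bibitem{GF} N. Ghaffarzadeh, M. Faghfouri, \emph{On contact pseudo-metric manifolds satisfying a nullity condition}, J. Math. Anal. Appl. \textbf{497} (2021), 124849.

\bibitem{KN} S. Kobayashi, K. Nomizu, \emph{Foundations of Differential Geometry}, Vols. I and II, Interscience, 1963 and 1969.

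\bibitem{LL1} E. Loiudice, A. Lotta, \emph{On the classification of contact metric $(k,\mu)$-spaces via tangent hyperquadric bundles}, arXiv:1607.04082.

\bibitem{LL2} E. Loiudice, A. Lotta, \emph{Canonical fibrations of contact metric $(\kappa,\mu)$-spaces}, arXiv:1704.01310.

\bibitem{MM1} V. Mart\'in-Molina, \emph{Paracontact metric manifolds without a contact metric counterpart}, arXiv:1312.6518.

\bibitem{MM2} V. Mart\'in-Molina, \emph{Local classification and examples of an important class of paracontact metric manifolds}, arXiv:1408.6784.

\bibitem{Za} S. Zamkovoy, \emph{Canonical connections on paracontact manifolds}, Ann. Global Anal. Geom. \textbf{36} (2009), 37--60.

\end{thebibliography}

\end{document}
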